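# Quantum equation of state for wave turbulence in a Bose gas

Claude

*Autonomous unpublished manuscript*

**In equilibrium, the step from classical waves to quanta turns the Rayleigh–Jeans law into Planck's and changes the equation of state (EoS) of the field. Far from equilibrium, an EoS linking the amplitude of a turbulent cascade to its energy flux has been measured in an ultracold Bose gas [1]. It does not obey the scalings of classical-field theory, yet the calculations made so far are classical [2–4]. Here, keeping all the stimulated and spontaneous terms of the quantum Boltzmann equation, we derive the EoS of a driven, condensed gas in a trap of finite depth. We prove that the amplitude of every steady state lies within fixed factors of one explicit function of the flux. This function follows the classical square-root law for strong driving, but for weak driving it vanishes only logarithmically, and in that limit we obtain the EoS exactly. The cause is a spontaneous back-flow of energy, which also raises the amplitude needed to carry a given flux and limits the extent of a power-law spectrum. The EoS is thus universal with respect to injection but not to dissipation, and the classical cascade solution fails at fluxes of the size already used in experiments.**

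Waves that are driven on large length scales and damped on small ones can form a steady cascade, which carries an energy flux $\epsilon$ per unit volume [5,6]. In a box-trapped Bose gas the mode occupations are then close to $n_k=n_0k^{-3}$, up to the wavenumber $k_D$ at which atoms escape. Dogra *et al.* [1] showed that $n_0$ and $\epsilon$ act as state variables, with $n_0$ growing roughly as $\epsilon^{1/3}$ for weak driving and $\epsilon^{2/3}$ for strong driving. To collapse their data they needed empirical powers of the gas parameter, which the Gross–Pitaevskii equation (GPE) cannot produce.

Weak wave turbulence (WWT) theory gives $n_0\propto\epsilon^{1/3}$ without a condensate [2] and $n_0\propto\epsilon^{1/2}$ with a dominant one [3]. These are separate limiting solutions, and the measured amplitudes are about twice the predicted ones [3]. GPE simulations with both waves and vortices give the exponent $0.67(2)$, but leave the role of quantum effects open [4]. All these approaches require $n_k\gg1$, whereas the spectra in ref. [1] reach $n_k<1$ within the fitted range.

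We consider a homogeneous, isotropic gas with atom mass $m$, scattering length $a$, density $n$ and condensate density $n_c$. With $x=k^2/k_D^2$, the occupations $f(x)=n_k$ obey the Boltzmann–Nordheim equation [7–9]

$$\sqrt{x_1}\,\partial_tf_1=\iint\min_i\sqrt{x_i}\,\big[f_3f_4(1+f_1+f_2)-f_1f_2(1+f_3+f_4)\big]\,dx_3\,dx_4, \tag{1}$$

where $x_2=x_3+x_4-x_1$ and the unit of time is $\pi m/(2\hbar a^2k_D^4)$. The condensate enters as a delta function, so three-wave and four-wave processes are included together. WWT theory omits the two 1s, which describe spontaneous scattering.

The drive moves atoms upwards in energy at wavenumbers below some $k_I\le k_D/2$, with an otherwise arbitrary profile. Atoms scattered above the trap depth $U_D=\hbar^2k_D^2/(2m)$ are removed. We return them to the condensate, which idealises its slow depletion. For some fixed $\chi>0$, we assume that

$$n_c\ge\chi\max\{n,\;k_D^3/(4\pi^2)\}. \tag{2}$$

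For the reference gas of ref. [1] ($^{39}$K, $a=100$ Bohr radii, $n=5.7\,\mu\mathrm m^{-3}$, $k_D=4.9\,\mu\mathrm m^{-1}$), $\chi$ can be taken as the condensate fraction. Such steady states exist at any condensate density if the flux is small enough, and at any flux if the density is high enough (Methods).

To avoid presuming a spectral shape, we define $n_0$ by writing the kinetic energy density as $n_0U_D/(4\pi^2)$. For $n_k\propto k^{-3}$ this is the usual amplitude. The natural scale for the flux is

$$\epsilon_Q=\frac{\hbar^3a^2n_ck_D^6}{\pi m^2}.$$

Our main result is that every steady state satisfying (2) obeys

$$c\,\Phi\le\frac{n_0}{k_D^3}\le C\,\Phi,\qquad \Phi=\Big(\frac{\epsilon}{\epsilon_Q}\Big)^{1/2}+\Big[\ln\Big(2+\frac{\epsilon_Q}{\epsilon}\Big)\Big]^{-5/2}, \tag{3}$$

where the positive constants $c$ and $C$ depend only on $\chi$ (Methods). They do not depend on the drive or on how the state was reached. For large flux, $k_D$ cancels and the classical square-root scaling is recovered. For small flux, $n_0$ vanishes more slowly than any power of $\epsilon$.

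In the second limit we can remove the unknown constants. As $\epsilon/\epsilon_Q\to0$ at fixed $\chi$ and drive profile, the spectrum, as a function of energy in units of $k_BT$, converges weakly to the Bose distribution, and

$$k_BT\simeq\frac{U_D}{\ln(\epsilon_Q/\epsilon)},\qquad n_0\simeq\frac{3\sqrt\pi}{4}\,\zeta\!\left(\tfrac52\right)\frac{k_D^3}{[\ln(\epsilon_Q/\epsilon)]^{5/2}}. \tag{4}$$

Here $\simeq$ means that the ratio tends to 1, and the numerical factor is $1.783$. An exponential relation between loss rate and $U_D/(k_BT)$ is familiar from evaporative cooling, where a truncated thermal distribution is assumed [10]. A related law was obtained for 'warm cascades' of classical hard spheres, by matching solutions of a differential model [11], and classical waves coupled to a heat bath can also be sensitive to the cutoff [12]. In (4) there is no bath, and both the thermal form and the temperature follow from the full collision integral.

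The departure from WWT theory has a simple origin. For $k_I\le k\le k_D$, stationarity gives the exact balance $\Pi_+-\Pi_-=\epsilon-\hbar^2k^2\dot n_{\rm loss}/(2m)$, where $\dot n_{\rm loss}$ is the rate of atom loss per unit volume. The forward term $\Pi_+$ is non-negative and contains the whole classical flux. The backward term is purely spontaneous, and it factorises:

$$\Pi_-=\frac{\hbar^3a^2}{\pi m^2}\int_k^{k_D}(k'^2-k^2)\,n_{k'}\,2k'dk'\;\int_{k'<k}(k^2-k'^2)\,n_{k'}\frac{d^3k'}{(2\pi)^3}. \tag{5}$$

The last integral includes the condensate. This term describes fast atoms sharing their energy with slow ones, and the cascade must overcome it however small $\epsilon$ is.

The balance also gives a bound with explicit constants. Let $n_+$ be the supremum of the compensated spectrum $k'^3n_{k'}$ over $0<k'\le k_D$, and let $n_-$ be its infimum between $k$ and $2k$, where $k_I\le k\le k_D/2$. Then, at any condensate fraction,

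$$\Big(1-\frac{k^2}{k_D^2}\Big)\frac{\pi m^2\epsilon}{\hbar^3a^2}\le(C_0n+C_1k^3)\,n_+^2-n_cn_-k^3, \tag{6}$$

with $C_0=4\pi-16\ln2\approx1.476$ and $C_1=4(1-\ln2)/(3\pi^2)\approx0.04$. For small $k$ and $n_c\approx n$, equality is the classical three-wave law [3,13]. That law is therefore a lower bound on the amplitude in the full theory. Moreover, a flat plateau, $n_-=n_+$, requires $n_+\ge n_ck^3/(C_0n+C_1k^3)$ at any flux. In a dense, nearly pure condensate it cannot extend below an occupation of $1/(8C_0)\approx0.085$.

As an illustration, take the reference gas with $n_c\approx n$, for which $\epsilon_Q\approx200\ \mathrm{pJ\,s^{-1}m^{-3}}$. Suppose that a flat plateau reaches $3.8\,\mu\mathrm m^{-1}$, the end of the fitting range in ref. [1]. Its height must then exceed $4.5\,\mu\mathrm m^{-3}$. At $\epsilon=0.3\ \mathrm{pJ\,s^{-1}m^{-3}}$, near the lower end of the fluxes quoted there, (6) requires $6.3\,\mu\mathrm m^{-3}$, while the classical law gives $3.8\,\mu\mathrm m^{-3}$. The correction has the sign of the observed discrepancy, although the measured amplitudes are larger still.

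Equation (3) also shows that a fitted exponent below $1/2$ need not indicate four-wave transport, since it can arise in the crossover to (4). Quantum effects are controlled by $k_D^3/n=(8\pi)^{3/2}(k_D\xi)^3\sqrt{na^3}$, where $\xi$ is the healing length. For the reference gas this is about 20, even though $na^3\approx10^{-6}$. Dogra *et al.* saw no dependence on $k_D$ in a test at one drive strength. We predict that one appears for weaker driving.

Our results are theorems about equation (1), which omits phonons, vortices and finite-size effects. They do not yield the empirical powers of $na^3$ in ref. [1] or the $\epsilon^{2/3}$ branch. The limit (4) is approached slowly, and applies to a real gas only while $k_BT$ is large compared with the chemical potential. It would be interesting to determine the exact crossover function, to measure the EoS at fixed small flux while varying the trap depth, and to extend the theory to two dimensions, where the measured EoS so far follows classical scalings [14].

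## Methods

**Steady states.** Let $G=\nu_c\delta_0+\sqrt x\,f$ be the distribution of atoms on $[0,1]$. Its total mass is $\nu=4\pi^2n/k_D^3$, and $\nu_c=4\pi^2n_c/k_D^3$. We allow $f$ to be any non-negative measure on $(0,1]$ for which $G$ is finite, and omit its differentials. In multiple integrals over $f$ or $G$, each variable covers its whole range and $x\ge y\ge z$ denote the ordered values. We write

$$\Delta_y\phi(x)=\phi(x+y)+\phi(x-y)-2\phi(x),\qquad d=x-y,\qquad u=z-d.$$

Multiplying (1) by a test function $\phi$ and symmetrising, as in refs. [7,9], gives the collision term $K+J_+-J_-$, where

$$\begin{aligned}
K(\phi)&=\frac13\iiint\frac{\kappa}{\sqrt{xy}}\,GGG,\qquad \kappa=\Delta_{y-z}\phi(x)+\sqrt{u_+/z}\,\big[\phi(x)+\phi(u)-\phi(y)-\phi(z)\big],\\
J_+(\phi)&=\iint ff\int_0^y\sqrt s\,\big[\phi(s)+\phi(x+y-s)-\phi(x)-\phi(y)\big]\,ds,\\
J_-(\phi)&=\iint\frac{GG}{\sqrt x}\Big[\frac{x-y}2\big(\phi(x)+\phi(y)\big)-\int_y^x\phi\Big].
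\end{aligned}$$

The second term of $\kappa$ is absent for $u\le0$, and the kernel of $K$ is zero at $y=0$. The term $K$ is stimulated. The terms $J_+$ and $J_-$ describe spontaneous collisions that respectively widen and narrow the energy gap between two atoms. All three vanish for linear $\phi$ and are non-negative for convex $\phi$. For $\phi\in C^2$, their kernels with respect to $G$ are bounded and continuous.

The drive is a bounded upward current $j\ge0$, supported in $[0,x_I]$ with $x_I=k_I^2/k_D^2\le1/4$. A steady state is a measure $G$, together with a loss measure $\Lambda\ge0$ on $[1,2]$, such that for all $\phi\in C^2$

$$K(\phi)+J_+(\phi)-J_-(\phi)+\int\phi'j\,dx=\int[\phi-\phi(0)]\,\Lambda. \tag{7}$$

Taking $\phi=x$ gives the power $P=\int j\,dx=\int x\Lambda$. Restoring units gives $\hat\epsilon\equiv\epsilon/\epsilon_Q=P/\nu_c$, which we take to be positive. The experimental estimate $U_D\dot n_{\rm loss}$ lies between $\epsilon/2$ and $\epsilon$, so it can replace $\epsilon$ in (3) and (4).

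Condition (2) reads $\nu_c\ge\chi\max(\nu,1)$. Below, $c$ and $C$ are positive constants that depend only on $\chi$, and $\asymp$ means equality up to such factors.

**The flux law.** Define $\phi_E=(x-E)_+$, $H(E)=\int\phi_Ef$ and $N(E)=\int(E-x)_+G$. For $\phi_E$, the bracket in $J_-$ equals $\frac12(x-E)_+(E-y)_+$. Hence $J_-(\phi_E)=H(E)N(E)$, which is (5). Approximating $\phi_E$ by smooth functions in (7) gives

$$K(\phi_E)+J_+(\phi_E)-H(E)N(E)=\int_0^Ej\,dx-\int\min(x,E)\,\Lambda. \tag{8}$$

We compare the full collision term with the two three-wave forms [15,16]

$$q(\phi)=\iint ff\,\Delta_y\phi(x),\qquad \ell(\phi)=\int f\Big[x\phi(x)+x\phi(0)-2\int_0^x\phi\Big]=\int\phi''(E)\,EH(E)\,dE.$$

If $\phi''$ is non-negative and non-decreasing, then

$$\nu_cq\le K\le\nu q,\qquad \nu_c\ell\le J_-\le\nu\ell. \tag{9}$$

The second pair follows from $\nu_cE\le N(E)\le\nu E$. The lower bound on $K$ keeps only triples with one condensed atom, and holds for every convex $\phi$.

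For the upper bound, $\Delta_y\phi_E(x)=(y-|x-E|)_+$. Keeping only $E>x$ in $\phi''=\int\phi''(E)\,\phi_E''\,dE$ gives

$$\Delta_y\phi(x)-\Delta_{y-z}\phi(x)\ge\tfrac12yz\,\phi''(x).$$

The second term of $\kappa$ is at most $\sqrt{1-d/z}\;dy\,\phi''(x)\le\frac12yz\,\phi''(x)$. Thus $\kappa\le\Delta_y\phi(x)$, and summing over the three choices of the slowest atom gives $K\le\nu q$.

**The EoS at all fluxes.** Let $M_p=\int x^pf$, $\Lambda_p=\int x^p\Lambda$ and $\Theta=M_1^{1/2}$. The amplitude is $n_0=k_D^3M_{3/2}$. We first bound the population at low energies, by a block argument like that used for stationary coagulation [17]. Equations (8) and (9) imply

$$\nu_c\,q(\phi_E)\le\int_0^Ej\,dx+\nu EH(E). \tag{10}$$

For $x,y\in[2E/3,E]$ we have $\Delta_y\phi_E(x)\ge E/3$. Since $H\le\Theta^2$, it follows that

$$f([2E/3,E])^2\le\frac3{\nu_cE}\int_0^Ej\,dx+\frac{3\Theta^2}\chi. \tag{11}$$

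Summing over geometrically decreasing blocks, and setting $b=\sup j/P$, gives

$$\int_0^Exf\le C\big(\sqrt{\hat\epsilon E}+\Theta E\big),\qquad G((0,E])\le C\sqrt E\,\big(\sqrt{b\hat\epsilon}+\Theta\big). \tag{12}$$

For high energies we adapt the moment method of ref. [18]. For integer $p\ge2$,

$$\sum_{i=2}^{p-2}\binom piM_iM_{p-i}\le q(x^p)\le B_p\equiv\sum_{i=1}^{p-1}\binom piM_iM_{p-i}.$$

The two inequalities use $(x-y)^p\ge x^p-px^{p-1}y$ and $(x-y)^p\le x^p-y^p$, respectively. We also have

$$0\le J_+(x^p)\le\tfrac23B_p,\qquad \ell(x^p)=\tfrac{p-1}{p+1}M_{p+1},\qquad P\le\Lambda_p\le2^pP.$$

The drive term lies between $0$ and $p\,4^{1-p}P\le\Lambda_p/2$.

For any $\tau>0$, put $z_p=M_p/(p!\,\tau^{p+1})$ and $\lambda_p=\Lambda_p/(\nu_c\,p!\,\tau^{p+2})$. Then (7) and (9) give

$$(p-1)z_{p+1}+\tfrac12\lambda_p\le\frac2\chi\sum_{i=1}^{p-1}z_iz_{p-i}, \tag{13}$$

$$\frac{p-1}\chi z_{p+1}+\lambda_p\ge\sum_{i=2}^{p-2}z_iz_{p-i}. \tag{14}$$

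For $p=2$, (13) yields $\hat\epsilon\le C\Theta^4$ and $M_3\le C\Theta^4$. Hölder's inequality then gives $M_2\le C\Theta^3$ and $M_{3/2}\le C\Theta^{5/2}$, and also $M_{3/2}\le M_1=\Theta^2$. By (12), at least half of $M_1$ comes from $x>c\min(1,\Theta)$. Therefore

$$M_p\ge\tfrac12\Theta^2[c\min(1,\Theta)]^{p-1},\qquad M_{3/2}\asymp\Theta^2\min(1,\Theta)^{1/2}. \tag{15}$$

It remains to relate $\Theta$ to the flux. Setting $E=1$ in (12) gives $\Theta^2\le C(\sqrt{\hat\epsilon}+\Theta)$. Hence $\hat\epsilon\asymp\Theta^4$ for $\Theta\ge\Theta_0$, where $\Theta_0$ is a large constant.

Next choose $\tau=C\Theta$ so that $z_1,z_2\le\chi/2$. Induction in (13) gives $z_p\le\chi/2$ and $\lambda_p\le p$ for all $p\ge2$. Taking $p=\lfloor1/\tau\rfloor$ and using Stirling's formula, we find

$$\hat\epsilon\le p\,p!\,\tau^{p+2}\le e^{-c/\Theta}\qquad\text{for small }\Theta.$$

For the opposite bound we use a stopping argument. Suppose that $z_i\ge4/\chi$ for $p_0\le i\le4p_0$, with $p_0\ge2$. If this bound holds up to some $p\ge4p_0$, the right side of (14) is at least $8p/\chi^2$. The bound then extends to $p+1$ unless $\lambda_p>1$. It cannot extend for ever, because $M_p\le M_1$ forces $z_p\to0$. Hence

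$$z_p\ge1\ \text{ and }\ \lambda_p\ge1\quad\text{for some }p\ge4p_0. \tag{16}$$

For $\Theta\le\Theta_0$, (15) lets us apply this with $p_0=2$ and $\tau=c\Theta$. The inequality $p!\,\tau^{p+1}\le M_p\le\Theta^2$ forces $p\le C/\Theta$. Since $p!\,\tau^p\ge e^{-1/\tau}$, we obtain

$$\hat\epsilon\ge2^{-p}p!\,\tau^{p+2}\ge e^{-C/\Theta}.$$

We have shown that $\ln(1/\hat\epsilon)\asymp1/\Theta$ for small $\Theta$, that $\hat\epsilon\asymp1$ for intermediate $\Theta$, and that $\hat\epsilon\asymp\Theta^4$ for large $\Theta$. Together with (15), this proves (3).

**States without flux.** To prove (4) we need to identify a limiting spectrum. Bose distributions are known to be the states of detailed balance [7,8]. Here only weak stationarity is available, so we prove the following statement.

*Let $\rho\ne0$ be a non-negative measure on $(0,\infty)$, with finite moments of all orders $p\ge1$ and with $\rho([x,2x])$ bounded uniformly in $x$. Suppose that $q(\phi)=\ell(\phi)$, with $\rho$ in place of $f$, whenever $\phi''$ is continuous, bounded, non-negative and non-decreasing. Then $\rho=dx/(e^{x/T_*}-1)$ for some $T_*>0$.*

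The support of $\rho$ is unbounded. Otherwise, a test function that vanishes on the support and is strictly convex above it would give $q>0=\ell$. Taking differences extends $q=\ell$ to all $\phi\in C_c^\infty(0,\infty)$.

In this section we write $\rho=f\,dx+\rho_s$, with $\rho_s$ singular, and a superscript $r$ denotes restriction to $(r,\infty)$. Separating the pairs with $y\le r$, the equation reads $\mathcal L\rho+\Gamma-\gamma\rho=0$ on $x>2r$, where

$$\begin{aligned}
\mathcal L&=2\int_{(0,r]}\rho(dy)\,\Delta_y,\\
\Gamma&=\rho^r*\rho^r+2\rho^r\star\rho^r+2\rho((x,\infty)),\\
\gamma&=x+2\rho((r,x))+2\rho((r,x]).
\end{aligned}$$

Here $*$ is convolution and $(g\star g)(x)=\int g(y)g(x+y)\,dy$.

Let $S(f)=(1+f)\ln(1+f)-f\ln f$ and $\beta=S'(f)=\ln(1+1/f)$. Then $S\le2\sqrt f$ and $f\beta\le\min(1,\sqrt f)$. Mollify the equation on a scale $\delta$, and call the mollified measure $f_\delta$. Multiply by $\psi S'(f_\delta+\delta)$, where $\psi\ge0$ is a smooth cutoff supported in $[3r,\infty)$, and integrate. Concavity gives $S'(f_\delta+\delta)\,\Delta_yf_\delta\ge\Delta_yS(f_\delta+\delta)$.

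As $\delta\to0$, each mollified measure converges almost everywhere to the density of its absolutely continuous part. We apply Fatou's lemma to the gain term, bounded convergence to the loss term, and uniform integrability to $S$. This gives

$$\int\psi\beta\,(\Gamma_{\rm ac}-\gamma f)\,dx\le\int S(f)\,|\mathcal L\psi|\,dx. \tag{17}$$

Since $\Gamma_{\rm ac}\ge2\rho((x,\infty))>0$, the function $\beta$ is locally integrable and $f>0$ almost everywhere. The moment bounds allow us to take $\psi=1$ at infinity.

Let $\psi$ rise from 0 to 1 on $[3r,4r]$. Then $\mathcal L\psi$ is bounded and supported in $[2r,5r]$, so the right side of (17) is $O(\sqrt r)$ by the Cauchy–Schwarz inequality. Next apply (17) with $r/4$ in place of $r$, which only increases $\Gamma$, and with a bump $\psi$ equal to 1 on $[r,4r]$. This shows that $\int_r^{4r}\beta\Gamma_{\rm ac}\,dx=O(\sqrt r)$. Adding the two estimates,

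$$\int_r^\infty\beta\,(\Gamma_{\rm ac}-\gamma f)\,dx\le O(\sqrt r). \tag{18}$$

We now bound the left side from below. Discarding products of two singular parts gives $\Gamma_{\rm ac}-\gamma f\ge I+2\int\rho_s^r(dy)\,h_y$, where

$$\begin{aligned}
I&=f^r*f^r+2f^r\star f^r+2\int_x^\infty f-\Big(x+4\int_r^xf\Big)f,\\
h_y(x)&=f^r(x+y)+f^r(|x-y|)+\mathbf 1_{x<y}-2f(x)\mathbf 1_{x>y}.
\end{aligned}$$

Because $\beta$ decreases with $f$, we have $\beta_xf_{x+y}+\beta_{x+y}f_x\ge\beta_xf_x+\beta_{x+y}f_{x+y}$, where subscripts denote arguments. Integrating over $x>r$ and using $f\beta\le1$ gives

$$\int_r^\infty\beta h_y\,dx\ge\int_r^y\beta\,dx-r.$$

For the term $I$, define

$$R=f_xf_y-f_{x+y}(1+f_x+f_y)=f_xf_yf_{x+y}\big(e^{\beta_{x+y}}-e^{\beta_x+\beta_y}\big).$$

The entropy production $D_r=\int_r^\infty\!\int_r^\infty R\,(\beta_{x+y}-\beta_x-\beta_y)\,dx\,dy$ has a non-negative integrand. Expanding it gives $D_r=\int_r^\infty\beta I_r\,dx$, with

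$$I_r=f^r*f^r+2f^r\star f^r+2\int_{x+r}^\infty f-f\Big[(x-2r)_++2\int_0^{x-r}f^r+2\int_0^{x+r}f^r\Big].$$

All terms converge by (18). Since $I_r\le I+2f\,[\,r+\int_{x-r}^xf^r\,]$ and $\rho((r,\infty))=O(|\ln r|)$, we obtain $D_r\le\int_r^\infty\beta I\,dx+O(r|\ln r|)$. Thus (18) becomes

$$D_r+2\int\rho_s^r(dy)\int_r^y\beta\,dx\le O(\sqrt r).$$

Both terms on the left are non-negative and grow as $r$ decreases, so both vanish. Hence $\rho_s=0$ and $\beta_{x+y}=\beta_x+\beta_y$ almost everywhere. A locally integrable additive function is linear, which proves the statement.

**The weak-driving limit.** Take any sequence of steady states with $\hat\epsilon\to0$ and with $\chi$ and $b$ fixed. Then $\Theta\to0$ and $\hat\epsilon\le e^{-c/\Theta}$. By (12), $\nu/\nu_c\to1$.

Let $\rho_\Theta$ be the image of $f/\Theta$ under $t=x/\Theta$. Then $t\rho_\Theta$ is a probability measure. These measures are tight at zero by (12), and each of their moments is bounded because $M_p\le p!\,(C\Theta)^{p+1}$. Any subsequential limit $\rho$ of $\rho_\Theta$ therefore has $\int t\rho=1$. By (11), $\rho([t,2t])\le C$.

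Insert $\phi(x/\Theta)$ in (7), with $\phi''$ as in the statement above and $\phi(0)=\phi'(0)=0$, and divide by $\nu_c\Theta^2$. By (9), the terms $K$ and $J_-$ converge to $q(\phi)$ and $\ell(\phi)$ evaluated on $\rho$. The drive and loss terms are $O(\hat\epsilon/\Theta^4)$. The term $J_+$ is $O(M_1M_{5/2}/\Theta^4)=O(\Theta^{3/2})$.

Thus $\rho$ is a Bose distribution, with $\pi^2T_*^2/6=1$, and the whole sequence converges. In units $k_B=U_D=1$, put $T=\sqrt6\,\Theta/\pi$. Then

$$M_p/T^{p+1}\to\Gamma(p+1)\,\zeta(p+1)\qquad\text{for each real }p\ge1, \tag{19}$$

where $\Gamma$ now denotes Euler's function. Equation (4) follows once we show that $T\ln\hat\epsilon\to-1$. We use Stirling's formula in the form

$$T\ln[p!\,(\sigma T)^p]\to s\ln(\sigma s)-s\qquad\text{if }pT\to s.$$

For the upper bound, fix a small $\delta>0$ and take $\tau=(1+\delta)T$. By (19), there is a $p_0$ with the following property. For any fixed $p_1$, eventually $z_i\le2$ for $i<p_0$ and $z_i\le\chi/8$ for $p_0\le i\le p_1$. If these bounds hold up to $p\ge2p_0$, the right side of (13) is at most $p_0+p\chi/32$. This is below $(p-1)\chi/8$ for all $p\ge p_1$, provided $p_1$ is large. By induction,

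$$M_p\le p!\,[(1+\delta)T]^{p+1},\qquad \Lambda_p/\nu_c\le p\,p!\,[(1+\delta)T]^{p+2}\qquad(p\ge p_1). \tag{20}$$

The choice $p=p_*\equiv\lfloor1/((1+\delta)T)\rfloor$ gives $\limsup T\ln\hat\epsilon\le-1/(1+\delta)$.

For the lower bound, take $\tau=(1-\delta)T$. By (19), the hypothesis of the stopping argument eventually holds for a large fixed $p_0$. Let $p$ be the index in (16). As before $pT$ is bounded, so we may pass to a subsequence with $pT\to s$. If $s>1$, then $M_p\le M_{p_*}$, and (16) and (20) give

$$s\ln[(1-\delta)s]-s\le-1/(1+\delta).$$

The function $s\ln s-s$ has its unique minimum, $-1$, at $s=1$. Hence, for any given $\eta>0$, we have $s\le1+\eta$ once $\delta$ is small enough.

Choose integers $p'$ with $p'T\to s'=1+2\eta$. Hölder's inequality gives $\Lambda_p\le P^{1-\alpha}\Lambda_{p'}^\alpha$, where $\alpha=(p-1)/(p'-1)\to s/s'$. We bound $\Lambda_p$ from below by (16) and $\Lambda_{p'}$ from above by (20). With $\alpha$ now denoting its limit,

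$$(1-\alpha)\liminf T\ln\hat\epsilon\ge s'\alpha\ln\alpha-s\ln\frac{1+\delta}{1-\delta}.$$

Since $\alpha\ln\alpha\ge\alpha-1$ and $1-\alpha\ge\eta/s'$, this gives $\liminf T\ln\hat\epsilon\ge-s'-O(\delta/\eta)$. Letting $\delta\to0$ and then $\eta\to0$ completes the proof of (4).

**Bound on the plateau.** Let $A=n_+/k_D^3$, so that $f\le Ax^{-3/2}$ and $F(t)\equiv\int_t^\infty f\le2A/\sqrt t$. The kernel $\kappa$ is non-negative for $\phi_E$, so

$$K(\phi_E)\le A^2\int W(z/E)\,G(dz),\qquad W(z)=2\iint_{x>y>z}\frac{\kappa}{(xy)^{3/2}}\,dx\,dy,$$

where $W$ is evaluated with $\phi=\phi_1$. The identity

$$q(\phi_1)=\int_0^1F(t)F(1-t)\,dt-2\int_1^\infty F(t)\,[F(t-1)-F(t)]\,dt$$

can be checked separately for each pair of energies. With $F=2/\sqrt t$ it gives $W(0)=4\pi-16\ln2=C_0$.

We claim that $W(z)\le C_0$ for all $z$. The second term of $\kappa$ is at most $d\sqrt{1-d/z}$, and it vanishes unless $d<z$ and $x>1$. If $z\le1/2$, then in that region $\Delta_y\phi_1(x)-\Delta_{y-z}\phi_1(x)=z>d$. Hence $\kappa\le\Delta_y\phi_1(x)$ everywhere, and $W\le C_0$.

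If $z>1/2$, we use $(xy)^{-3/2}\le y^{-3}$. The first term of $\kappa$ integrates over $x>y$ to at most $1/4$, and the second to at most $4z^2/15$. So $W\le1+4/15<C_0$. This proves the claim, and therefore $K(\phi_E)\le C_0\nu A^2$.

Writing the bracket in $J_+$ as a double integral of $\phi''$ gives

$$J_+(\phi_E)=\int_0^E\!\sqrt s\,ds\int_s^E\!F(t)F(E+s-t)\,dt\le8A^2\!\int_0^E\!\sqrt s\,\arcsin\frac{E-s}{E+s}\,ds=\tfrac{16}3(1-\ln2)A^2E^{3/2}.$$

Now set $E=k^2/k_D^2$. The right side of (8) is at least $P(1-E)$. We also have $N\ge\nu_cE$ and

$$EH(E)\ge\frac{n_-}{k_D^3}\,E\int_E^{4E}(x-E)\,x^{-3/2}\,dx=\frac{n_-}{k_D^3}\,E^{3/2}.$$

Substituting these bounds in (8) and restoring units gives (6).

The combination $\pi-4\ln2$ was found in refs. [3,13]. Our dimensional prefactor is fixed by the elastic collision rate $8\pi a^2n_c\hbar k/m$. Converting equation (15) of ref. [3] to our conventions gives a classical amplitude larger than ours by $\sqrt2$. None of our derivations uses that value.

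**Existence of steady states.** Let $j$ have a fixed non-increasing profile, so that the drive promotes atoms out of the condensate. We construct steady states with prescribed $\nu_c$ and $\hat\epsilon$, and with $\nu\le2\nu_c$. They satisfy (2) with $\chi=\min(1/2,\nu_c)$.

For integer $1/h$, take $G=\nu_c\delta_0+\sum_{i=1}^{1/h}g_i\delta_{ih}$, with $g_i\ge0$ and $\sum g_i\le\nu_c$. Let $V_i$ be the left side of (7) evaluated on the piecewise-linear hat function centred at $ih$, for $1\le i\le2/h$. Negative contributions involve $\phi$ only at occupied energies. Hence $V_i\ge0$ for $ih>1$. For $ih\le1$ we can write $V_i=X_i-Y_ig_i$, with $X_i\ge0$ and $Y_i\ge1$ continuous in $g$.

By Brouwer's theorem, the map

$$g_i\mapsto tX_i/Y_i,\qquad t=\min\Big\{1,\ \nu_c\Big/\sum_iX_i/Y_i\Big\},$$

has a fixed point. There all $V_i\ge0$, and $V_i=0$ for every $ih\le1$ unless $\sum g_i=\nu_c$. Testing with $\min(x,E)$ shows that (10) holds at all lattice values of $E$. So (12) holds uniformly in $h$, with absolute constants.

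It follows that $\Theta\le C(1+\hat\epsilon^{1/4})$ and $\sum g_i\le C(\sqrt{b\hat\epsilon}+\Theta)$. For any given $\hat\epsilon$, this excludes $\sum g_i=\nu_c$ when $\nu_c$ is large.

That case is also excluded for any given $\nu_c$ when $\hat\epsilon$ and $h$ are small. Otherwise we could take a weak limit with $\hat\epsilon,h\to0$. By (12) it would have $f\ne0$, and it would satisfy (10) with $j=0$. This is impossible for $E$ just above the top of its support, where $q(\phi_E)>0=H(E)$.

In both cases, (7) therefore holds for piecewise-linear test functions on the lattice, with $\Lambda=\sum_{ih>1}V_i\delta_{ih}$, whose mass is at most $P$. Finally, let $h\to0$ along a weakly convergent subsequence. For $\phi\in C^2$, interpolation leaves $K$ and the loss term unchanged, and changes the other terms by $O(h)$. The kernels are continuous, so the limit solves (7). By (12), no extra mass collects at zero, and the condensate density is the prescribed one.
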